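\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vp}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Random unitaries, compact linear groups\\ and the extremality of the monomial group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breuillard and Pisier showed that two measures of the size of an amenable group $G\subset U(d)$ are $O(\sqrt{d\log d})$. One is the mean of $\sup_{g\in G}|\tr(ug)|$ for a random unitary $u$, and the other is $d$ divided by the subgaussian norm of the character. We prove the exact form of their theorem for all large $d$, and we remove the amenability hypothesis. For any closed subgroup, the square of either quantity exceeds its value for the monomial group by at most the dimension of the semisimple part. The monomial group is essentially the only case of equality. This leads to a description of the irreducible representations of compact groups with bounded Sidon constant. We also show that the least Sidon constant of an amenable subgroup of $U(d)$ is exactly $\sqrt d$ for large $d$.
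\end{abstract}

\noindent Let $G$ be a closed subgroup of $U(d)$. We write $m_G$ for its Haar probability, $\chi_G(g)=\tr g$ for its character and $G^0$ for its identity component, and we set
$$s(G)=\dim\,[G^0,G^0].$$
The circle $\T$ is identified with the scalar unitary matrices. The norm $\|F\|_{\psi_2}$ is the least $c$ such that $\int\exp(|F/c|^2)\,dm_G\le e$. We study the two quantities
$$M(G)=\int_{U(d)}\sup_{g\in G}|\tr(ug)|\,dm_{U(d)}(u),\qquad
\Psi(G)=\frac{d}{\|\chi_G\|_{\psi_2}}.$$
None of $s,M,\Psi$ changes when $G$ is replaced by $\T G$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equivalence up to such constants.

Call $G$ \emph{amenable} if it is the closure of a group that is amenable as a discrete group. By the Tits alternative this amounts to $s(G)=0$ (see \cite[\S1]{BP}). Our starting point is the theorem of Breuillard and Pisier \cite[Theorem 5.7]{BP}, which improves on Hutchinson \cite{Hut}: if $G$ is amenable and $d>1$, then
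$$M(G)\le C\sqrt{d\log d},\qquad \Psi(G)\le C\sqrt{d\log d}.$$
They also show that this order of growth is attained. We determine the exact maxima and extend both inequalities to all closed subgroups. Let $\Gamma_d=\T^d\rtimes S_d$ be the \emph{monomial group}, formed of the unitary matrices with one nonzero entry in each row.

\begin{thm}\label{main}
There is $d_0$ such that, for $d\ge d_0$, every closed subgroup $G\subset U(d)$ satisfies
\begin{equation}\label{emain}
M(G)^2\le M(\Gamma_d)^2+s(G),\qquad \Psi(G)^2\le\Psi(\Gamma_d)^2+s(G).
\end{equation}
In each inequality, equality holds if and only if $\T G$ is conjugate to $\Gamma_d$. Moreover
$$M(\Gamma_d)^2=d\log d+O(d),\qquad \Psi(\Gamma_d)^2=d\log d+\tfrac12 d\log\log d+O(d).$$
\end{thm}

Since $\Gamma_d$ is a limit of finite subgroups, $M(\Gamma_d)$ and $\Psi(\Gamma_d)$ are also the suprema over finite groups. The coefficient $1$ of $s(G)$ is optimal in both inequalities, and some restriction on $d$ is necessary (Remarks \ref{ropt} and \ref{rsmall}). We have not computed $d_0$.

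The irreducible groups that are larger than $\Gamma_d$ can be described. By a \emph{classical group of degree $n$} we mean one of the subgroups $SU(n)$, $SO(n)$, $Sp(n/2)$ of $U(n)$.

\begin{thm}\label{struct}
Let $d\ge d_0$, and let $G\subset U(d)$ be closed and irreducible, with $M(G)>M(\Gamma_d)$ or $\Psi(G)>\Psi(\Gamma_d)$. Then $G$ permutes transitively the summands of an orthogonal decomposition $\C^d=E_1\oplus\dots\oplus E_k$ and has a normal subgroup $L_1\times\dots\times L_k$ of the following kind. The $L_j$ are copies of one classical group, of degree $n\ge\frac1{10}\log d$. Each $L_j$ acts on $E_j$ by copies of the natural representation and its dual, and trivially on $E_j^\perp$. Furthermore
$$M(G)^2\asymp\Psi(G)^2\asymp s(G)\asymp kn^2.$$
\end{thm}

The \emph{Sidon constant} of $G$ is the least $S$ such that $\tr|a|\le S\sup_{g\in G}|\tr(ag)|$ for every matrix $a$. Let $G_i\subset U(d_i)$ be the ranges of a sequence of irreducible representations of compact groups. By a theorem of Pisier (\cite{Pi}, see \cite[Theorem 0.1]{BP}), the following are equivalent: (i) the Sidon constants of the $G_i$ are bounded; (ii) $\|\chi_{G_i}\|_{\psi_2}$ is bounded; (iii) $d_i/M(G_i)$ is bounded.

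\begin{cor}\label{cor}
These properties hold if and only if $\ \sup_i d_i^2/(1+\dim G_i)<\infty$.
\end{cor}

In that case Theorem \ref{struct} applies as soon as $d_i$ is large, with $d_i/n$ bounded. The role of the classical groups in the connected case was found by Cartwright and McMullen \cite{CM}. A description in the general case was announced at the end of \cite{BP}, but to our knowledge it has not appeared.

When $u$ is chosen rather than random, the logarithm disappears, and the monomial group is again extremal.

\begin{thm}\label{sidon}
If $d\ge d_0$ and $G\subset U(d)$ is amenable, there is $u\in U(d)$ such that
$$\sup\nolimits_{g\in G}|\tr(ug)|\le\sqrt d.$$
In particular the Sidon constant of $G$ is at least $\sqrt d$. The Sidon constant of $\Gamma_d$ equals $\sqrt d$, so both bounds are optimal.
\end{thm}

Thus, for the distance $(d^{-1}\tr|u-v|^2)^{1/2}$, the least covering radius of an amenable subgroup of $U(d)$ is exactly $(2-2/\sqrt d)^{1/2}$. This is a sharp form, for $U(d)$, of Turing's result \cite{Tu} on approximation by finite groups.

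The closest work in method is Green's study \cite{Gr} of the matrix coefficients $\langle gx,y\rangle$ of finite groups. We follow him in reducing to primitive groups, and we use his inverse form of Collins's theorem \cite{Co}. Through these two results our proofs depend on the classification of finite simple groups. In \S\ref{s1} we cut $\C^d$ into pieces on which $G$ is understood. In \S\S\ref{s2} and \ref{s3} we collect the analytic tools and study $\Gamma_d$. In \S\ref{s4} we compare each piece, per unit of dimension, with $\Gamma_d$. Theorem \ref{sidon} is proved in \S\ref{s5}. Throughout, $\ell=\log d$.

\section{On Jordan's theorem for primitive compact groups}\label{s1}

Let $N(K,\vp)$ be the least number of closed balls of radius $\vp$ for the operator norm, centered in $K$, that cover $K$. If $K$ lies in a ball of radius $R$ of a real subspace of dimension $p$, comparing volumes gives
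\begin{equation}\label{vol}N(K,\vp)\le(1+2R/\vp)^p.\end{equation}
A group $H\subset U(m)$ is \emph{primitive} if it permutes the summands of no nontrivial orthogonal decomposition of $\C^m$. (This is the usual notion, see \cite[\S2]{Gr}.) Its normal subgroups then act isotypically, so the Abelian ones are scalar. We view $S_{n+1}$ in $U(n)$ through its action on $(1,\dots,1)^\perp$. We use four known facts.

\begin{itemize}
\item[(F1)] (Jordan, Collins \cite{Co}.) A finite subgroup of $U(m)$ has a normal Abelian subgroup of index at most $f(m)$, where $f(m)=(m+1)!$ for $m\ge71$.
\item[(F2)] (Green \cite[Proposition 4.2]{Gr}.) If $m$ is large and $F\subset U(m)$ is finite and primitive with $[F:F\cap\T]\ge e^{m/\log m}$, then $F$ has a normal subgroup isomorphic to $A_{n+1}$ with $n\ge cm/\log^4m$.
\item[(F3)] (See \cite{Ra}.) For large $n$, the only nontrivial irreducible representation of $A_{n+1}$ of dimension less than $n^2/5$ is the one on $(1,\dots,1)^\perp$.
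\item[(F4)] (Weyl's dimension formula; see also \cite[Theorem 5.1]{Lu}.) For large $n$, consider a nontrivial irreducible representation, of dimension at most $n^{5/2}$, of the Lie algebra of a classical group of degree $n$. Either it is the natural representation or its dual, or it has dimension at least $n^2/3$ and occurs in a tensor product of two of these.
\end{itemize}

\begin{lem}\label{fin}
Let $\T\subset H\subset U(m)$ be primitive, with $H/\T$ finite. Then $|H/\T|\le f(m)$. If $m$ is large and $|H/\T|\ge e^{m/\log m}$, then up to conjugacy $H\subset S_{n+1}\otimes U(r)$, where $m=nr$ and $r\le C\log^4m$.
\end{lem}
\begin{proof}
We have $H=\T F$ with $F=H\cap SU(m)$ finite, so (F1) gives the first claim. By (F3), the normal subgroup given by (F2) acts as $A_{n+1}\otimes1$ on $\C^n\otimes\C^r$. Its automorphisms all come from $S_{n+1}$, and its centralizer is $1\otimes U(r)$.
\end{proof}

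\begin{pro}\label{tri}
For each small $\delta>0$ there is $A\ge1$ such that every closed primitive group $H$ with $\T\subset H\subset U(m)$ is, up to conjugacy, of one of the following types.
\begin{itemize}
\item[\rm(S)] $N(H,\vp)\le(3/\vp)^{Am}$ for $0<\vp\le1$.
\item[\rm(A)] $m=nr$, $r^2\le\delta m$, and $H\subset S_{n+1}\otimes U(r)$.
\item[\rm(C)] $m=nr$, $r^2\le\delta m$, and $H$ has a normal subgroup $L\otimes1$, with $L$ classical of degree $n$.
\end{itemize}
\end{pro}
In types (A) and (C) we have $n\ge1/\delta$. In type (C), $L\otimes1$ is the only simple factor of $H^0$ of dimension greater than $m$, since the others lie in $1\otimes U(r)$.

\begin{proof}
By \eqref{vol} we may assume $m$ large in terms of $\delta$. Since $H^0$ acts isotypically, we have
$$H^0=\T L_1\cdots L_q,\qquad \C^m=V_1\otimes\dots\otimes V_q\otimes V_0,$$
where the simple factor $L_j$ acts irreducibly on $V_j$ and trivially on the other tensor factors. Here $q\le\log_2m$. Every $h\in H$ normalizes the algebra spanned by $H^0$, so $h=h'\otimes h_0$ with $h_0\in U(V_0)$. The possible $h_0$ form a group $H_0\supset\T$. It is primitive because $H$ is, and $H_0/\T$ is a quotient of $H/H^0$. If $h_0$ is scalar and $h$ acts on $H^0$ by an inner automorphism, then $h\in H^0$ by Schur's lemma. Counting outer automorphisms, we get
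$$[H:H^0]\le 6^q\,q!\,|H_0/\T|.$$
If $|H_0/\T|>e^m$, Lemma \ref{fin} shows first that $\dim V_0\ge cm/\log m$, and then that $H$ is of type (A) with $r\le C\log^5m$. So we may assume $[H:H^0]\le e^{2m}$.

Every element of $L_j$ is $\exp X$, where $X$ lies in a Cartan subalgebra and all roots have modulus at most $2\pi$ at $X$. Any two weights of $V_j$ are joined by a chain of at most $m$ weights whose consecutive differences are roots. As $\tr X=0$, this gives $\|X\|\le2\pi m$. The exponential is $1$-Lipschitz on skew-Hermitian matrices, so \eqref{vol} yields
$$N(L_j,\vp)\le(Cm/\vp)^{\dim L_j}.$$

Call $j$ \emph{big} if $\dim L_j>m^{0.9}$. Then $L_j$ is locally isomorphic to a classical group of degree $n_j\ge m^{0.45}$, and (F4) applies to $V_j$. In particular at most two indices are big. Every element of a classical group has a logarithm of norm at most $2\pi$ in its Lie algebra. So for big $j$ we can take $\|X\|\le4\pi$, and $N(L_j,\vp)\le(C/\vp)^{\dim L_j}$.

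If $\dim L_j>m/\delta$ for some $j$, then $n_j^2>m/\delta>3m$. By (F4) we have $\dim V_j=n_j$, so $r=m/n_j$ satisfies $r^2\le\delta m$. Being the only simple factor of its dimension, $L_j$ is normal, and $H$ is of type (C). Otherwise we cover $\T$ and the big factors at scale $\vp/4$, and the other factors at scale $\vp/4q$. This gives
$$\log N(H,\vp)\le2m+(1+2m/\delta)\log(C/\vp)+qm^{0.9}\log(Cm^2/\vp),$$
so $H$ is of type (S).
\end{proof}

\noindent\textbf{Blocks and pieces.} Now let $G$ be any closed group with $\T\subset G\subset U(d)$. Among the orthogonal decompositions of $\C^d$ permuted by $G$, choose one with the largest number of summands, and call these \emph{blocks}. The stabilizer of a block acts on it as a primitive group $H$, since otherwise the decomposition could be refined along the orbit of that block. To each block of dimension at least $2$ we assign a type from Proposition \ref{tri}, constant on $G$-orbits. For a block of type (C), the group $L\otimes1$ is the image of a unique simple factor of $G^0$.

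We group the blocks into \emph{pieces}. One piece, $E_0$, is the sum of all the blocks that are lines. It may be zero. Each block of type (S) or (A) is a piece by itself. The blocks of type (C) attached to one simple factor of $G^0$ together form a piece. A piece $E$ has dimension $d_E$ and contains $j_E$ blocks. For $E\ne E_0$ we define a compact group $K_E\subset U(E)$.
\begin{itemize}
\item In type (S), $K_E=H$.
\item In type (A), $K_E=L_EU_E$, where $L_E=S_{n+1}\otimes1$ and $U_E=1\otimes U(r)$.
\item In type (C), $E=\bigoplus_i\C^n\otimes\C^{r_i}$ and $K_E=L_EU_E$, where $U_E=\prod_i1\otimes U(r_i)$ and $L_E$ is the image of the simple factor. By (F4), $L_E$ is a classical group acting by copies of the natural representation and its dual.
\end{itemize}
The subgroup $G_E=\{g\in G\mid gE=E,\ g|_E\in K_E\}$ satisfies
\begin{equation}\label{index}[G:G_E]\le2d^{j_E}.\end{equation}
Indeed, the elements preserving each block of $E$ form a subgroup of index at most $d^{j_E}$. In type (C), those among them that act on the simple factor by inner automorphisms have index at most $2$, and they lie in $G_E$ by Schur's lemma.

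In types (A) and (C) put $\eta_E=\ell\sum_ir_i^2/d_E$, the sum being over the blocks of $E$. By \eqref{vol}, for $d\ge3$,
\begin{equation}\label{eta}
1/d\le\eta_E\le\delta\ell,\qquad \log\big(2d^{j_E}N(U_E,d^{-2})\big)\le Cd_E\eta_E.
\end{equation}
In type (C), let $2\beta_Ed_E$ be the dimension of the real linear span of $L_E$. It equals $2n^2$ for $SU(n)$, and $n^2$ for the other two families. Since $d_E=n\sum r_i$, we have
\begin{equation}\label{beta}
\beta_E\le\dim L_E/d_E+1,\qquad \beta_E\eta_E\le\ell.
\end{equation}
Finally, call $E$ \emph{heavy} if it is of type (C) and $\dim L_E\ge d_E\ell/10$. Put $\alpha_E=\dim L_E/d_E$ if $E$ is heavy, and $\alpha_E=0$ otherwise. Distinct pieces correspond to distinct simple factors, so
\begin{equation}\label{sstar}s_*:=\sum\nolimits_Ed_E\alpha_E\le s(G).\end{equation}

\section{Subgaussian characters}\label{s2}

For a closed group $K\subset U(m)$ and $t\ge0$, let $Z_K(t)=\int\exp(2t\Re\chi_K)\,dm_K$. Clearly $Z_{K\times K'}=Z_KZ_{K'}$ for block diagonal products. Part (c) below is an inequality of Sidelnikov's type \cite{Si}.

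\begin{lem}\label{lap}
Let $K,K',L,U$ be closed subgroups of $U(m)$.
\begin{itemize}
\item[\rm(a)] If $K\subset K'$, then $Z_{K'}\le Z_K\le[K':K]\,Z_{K'}$.
\item[\rm(b)] If $L$ and $U$ commute, then $Z_{LU}(t)\ge N(U,\vp)^{-1}e^{-2tm\vp}Z_L(t)$.
\item[\rm(c)] If the real span of $K$ has dimension $2D$, then $Z_K(t)\ge(1-x^2)^De^{2tmx}$ for $0\le x<1$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The moments of $2\Re\chi_K$ are dimensions of spaces of invariants, so they decrease as the group grows. For the second inequality, restrict the integral over $K'$ to $K$.

(b) The set $\{v\in U\mid\|v-1\|\le\vp\}$ has measure at least $1/N(U,\vp)$, and on it $|\tr(gv)-\tr g|\le m\vp$ for all $g\in L$.

(c) Let $\xi$ be a standard Gaussian vector in the span of $K$, for the inner product $\Re\tr(ab^*)$. Put $b=x/(1+x)$ and
$$Y=\int\exp(\sqrt{2t}\,\langle g,\xi\rangle-tm)\,dm_K(g),\qquad Q=\exp(b\langle\xi,\xi\rangle/2).$$
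Gaussian integration gives $\E Y^2=Z_K(t)$, $\E YQ=(1-b)^{-D}e^{tmx}$ and $\E Q^2=(1-2b)^{-D}$. Since $(1-2b)/(1-b)^2=1-x^2$, the claim is the Cauchy--Schwarz inequality.
\end{proof}

We turn to the monomial group. Set
$$\nu=\Psi(\Gamma_d)^2/d,\qquad \phi(t)=\log Z_\T(t)-d^{-1}\log d!,\qquad J=[0.99\,\ell,\ 1.01\,\ell],$$
where $Z_\T$ refers to $\T=U(1)$. By Laplace's method and Stirling's formula,
\begin{equation}\label{phi}\phi(t)=2t-\tfrac12\log t-\ell+O(1)\qquad(t\ge1).\end{equation}
By convexity $\phi'(t)$, which does not depend on $d$, increases to $2$.

\begin{lem}\label{nu}
For large $d$ we have $\nu=\ell+\frac12\log\ell+O(1)$, and
\begin{equation}\label{par}\phi(t)\le t^2/\nu+1/d\qquad(t\ge0).\end{equation}
Moreover, let $\T\subset G\subset U(d)$ and $y>0$. If $\log Z_G(t/y)\ge d\phi(t)+2$ for all $t\in J$, then $\Psi(G)^2<d\nu/y^2$.
\end{lem}
\begin{proof}
Let $p_j\le1/j!$ be the proportion of permutations with exactly $j$ fixed points. Then $Z_{\Gamma_d}=\sum_jp_jZ_\T^j\ge e^{d\phi}$. The pointwise bound $\nu|\chi|^2/d\ge2t\Re\chi-dt^2/\nu$ gives $e\ge e^{-dt^2/\nu}Z_{\Gamma_d}(t)$, whence \eqref{par}. Taking $t=\ell$ we find $\nu\le\ell+\frac12\log\ell+C$. Also $\nu\ge1/d$, because $|\chi|\le d$.

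Let $\omega$ be the probability on $[0,\infty)$ with density $(2td/\nu)e^{-dt^2/\nu}$. It is the law of $\sqrt{\nu/d}\,|\zeta|$, where $\zeta$ is a complex Gaussian with $\E|\zeta|^2=1$. Since $e^{|z|^2}=\E e^{2\Re\zeta z}$ and $\T\subset G$,
\begin{equation}\label{lin}\int\exp\Big(\frac{\nu|\chi_G|^2}{dy^2}\Big)dm_G=\int Z_G(t/y)\,d\omega(t).\end{equation}
In particular $\sum_jp_j\int Z_\T^j\,d\omega=e$. We locate the mass in this sum as $d\to\infty$.

The terms with $j\le d/2$ contribute at most
$$\sum\nolimits_{j\le d/2}p_je^{\nu j^2/d}\le1+\sum\nolimits_{j\le d/2}(e^{\nu j^2/d}-1)/j!=1+o(1).$$
This is dominated convergence: for $2\le j\le d/2$ we have $\nu/d\le1.1\log(2j)/2j$, so $e^{\nu j^2/d}\le(2j)^{0.55j}$.

If $j=\theta d>d/2$ and $t=\tau\ell$, then $p_jZ_\T(t)^j\le e^{j(2t-\ell+2)}$. Now $\tau^2-\theta(2\tau-1)\ge(\tau-1)^2/2$ and $\ell/\nu\ge1-o(1)$. Hence
$$p_jZ_\T(t)^je^{-dt^2/\nu}\le\exp(-cd\ell(1+\tau^2))\qquad(t\notin J),$$
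and these terms contribute $o(1)$ outside $J$.

Thus $\int_JZ_{\Gamma_d}\,d\omega\ge e-1-o(1)\ge1$. On $J$ we have $Z_\T\ge2d$, so $Z_{\Gamma_d}\le\sum_{j\le d}Z_\T^j/j!\le2e^{d\phi}$. Therefore
\begin{equation}\label{half}\int_Je^{d\phi}\,d\omega\ge1/2.\end{equation}
By \eqref{phi} and $2t-t^2/\nu\le\nu$, the left side is at most $\exp d(\nu-\ell-\frac12\log\ell+C)$. This gives the lower bound for $\nu$. Finally, under the last hypothesis of the lemma, \eqref{half} shows that \eqref{lin} is at least $e^2/2>e$.
\end{proof}

\section{Random unitaries}\label{s3}

Let $u$ be uniform in $U(d)$, and let $\gamma$ be a $d\times d$ matrix of independent complex Gaussians with $\E|\gamma_{ij}|^2=1$. For a bounded set $K$ of matrices put
$$h_K(a)=\sup_{g\in K}\Re\tr(ag),\qquad w(K)=\sqrt d\ \E h_K(u),\qquad\tilde w(K)=\E h_K(\gamma).$$
Operators on a subspace are extended by zero. Both $w$ and $\tilde w$ are invariant under left and right multiplication by unitaries. If $\T\subset G$ then $w(G)=\sqrt d\,M(G)$.

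The group $U(d)$, with the Hilbert--Schmidt distance, satisfies a logarithmic Sobolev inequality with constant $6/d$ \cite[Theorem 15]{MM}. So the maximum of $N$ centered $1$-Lipschitz functions has mean at most $C\sqrt{\log N/d}$. If $\tr g^*g\le m$ on $K=K_1\cup\dots\cup K_N$, this and Gaussian concentration give
\begin{equation}\label{union}
w(K)\le\max_jw(K_j)+C\sqrt{m\log N},\qquad \tilde w(K)\le\max_j\tilde w(K_j)+\sqrt{m\log N}.
\end{equation}
The constant in the second bound is $1$ because the real coordinates of $\gamma$ have variance $1/2$. For Gaussian concentration and the inequalities of Dudley and Sudakov--Fernique we refer to \cite{BLM}. We will twice use H\"older's inequality in the form
\begin{equation}\label{hol}(\E\sqrt X)^2\ge(\E X)^3/\E X^2\qquad(X\ge0).\end{equation}
The next lemma is the comparison of Marcus and Pisier (\cite{MP}, \cite[\S4]{BP}), with one constant made explicit.

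\begin{lem}\label{comp}
We have $\tilde w(K)\le Cw(K)$. If $K=KP$ for an orthogonal projection $P$ of rank $m$, then $w(K)\le\sqrt{1+m/d}\ \tilde w(K)$.
\end{lem}
\begin{proof}
The function $a\mapsto\E h_K(ua)$ is sublinear and constant on $U(d)$. So $\tilde w(K)\le\E\|\gamma\|\,\E h_K(u)\le Cw(K)$. For the second claim, $h_K(a)$ depends only on the $m\times d$ matrix $Pa$. The matrix $P\gamma$ has the law of $B^{1/2}Pu$, where $B=P\gamma\gamma^*P$ is independent of $u$, and $\E B^{1/2}=bP$ for a scalar $b$. A uniformly chosen eigenvalue of the $m\times m$ matrix $B$ has mean $d$ and second moment $d(d+m)$. So $b^2\ge d^2/(d+m)$ by \eqref{hol}. Jensen's inequality gives $\tilde w(K)\ge b\,\E h_K(u)$.
\end{proof}

Note that $h_{\Gamma_d}(u)=\max_{\sigma\in S_d}\sum_i|u_{i\sigma(i)}|$ is the value of an assignment problem. For independent Gaussian entries, the greedy argument below appears in \cite{MS,LT}.

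\begin{lem}\label{mu}
Let $\mu=M(\Gamma_d)/\sqrt d$. Then $\mu^2=\ell+O(1)$. Moreover $w(\Gamma_a\oplus0)\le a\mu$ for $1\le a\le d$.
\end{lem}
\begin{proof}
Let $\zeta$ be a row of $\gamma$ and $b_k=\E\max_{j\le k}|\zeta_j|$. The maximum of $k$ independent exponential variables has mean $\sum_{j\le k}1/j$ and variance less than $2$. By \eqref{hol}, $\log k-2\le b_k^2\le\log k+1$. Maximizing in each row separately and using Lemma \ref{comp} with $m=1$, we get $\mu^2\le(1+1/d)b_d^2\le\ell+C$.

For the lower bound, go through the rows of $u$ in order, and in each pick the largest entry among the unused columns. Suppose $k$ columns remain, and condition on the earlier rows. The next row has the law of $P\zeta/\|P\zeta\|$, where $P$ is the projection of rank $k$ orthogonal to the earlier rows. Put $\theta_k=\max_{i,j}|(d/k)P_{ij}-\delta_{ij}|$. If $x$ has at most two nonzero coordinates, then $\|Px\|^2\ge(k/d)(1-2\theta_k)\|x\|^2$. The Sudakov--Fernique inequality, on the set of vectors $ze_j$ with $z\in\T$ and $j$ unused, gives
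$$\E_\zeta\max_{j\text{ unused}}|(P\zeta)_j|\ge\sqrt{k/d}\,(1-2\theta_k)b_k.$$
The norm of $P\zeta$ is independent of its direction and has mean at most $\sqrt k$. So the modulus of the chosen entry has conditional mean at least $(1-2\theta_k)b_k/\sqrt d$.

The entries of $P$ are $2$-Lipschitz functions of $u$ with means $(k/d)\delta_{ij}$. Hence $\E\theta_k\le C\sqrt{d\ell}/k$. Since $b_k\ge(\log k-2)/\sqrt{\ell+1}$, summing over $k$ yields
$$\mu\ge\frac1d\sum_{k\le d}(1-2\E\theta_k)b_k\ge\frac{\ell-3}{\sqrt{\ell+1}}-\frac{C\ell^2}{\sqrt d}.$$
Thus $\mu^2\ge\ell-C$.

For the last claim, fix $u$. For each $a\times a$ submatrix, take the $0$--$1$ matrix of an optimal assignment in it. The average of these matrices, multiplied by $d/a$, is doubly stochastic. By Birkhoff's theorem, the average optimal value is at most $(a/d)h_{\Gamma_d}(u)$. All these submatrices have the same law, so it remains to take expectations.
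\end{proof}

\section{Proofs}\label{s4}

Let $\T\subset G\subset U(d)$, with the pieces of \S\ref{s1}. We first fix $\delta$ small enough in terms of the absolute constants in the next two proofs, which do not depend on $\delta$. This fixes $A$. We then take $d$ large.

\begin{pro}\label{pM}
If some block is not a line, then $M(G)^2<M(\Gamma_d)^2+s_*$.
\end{pro}
\begin{proof}
Let $P_E$ be the projection onto $E$ and $w_E=w(GP_E)/d_E$, so that $w(G)\le\sum d_Ew_E$. Lemma \ref{mu} gives $w_{E_0}\le\mu$ if $E_0\neq0$. We claim that
\begin{equation}\label{claimM}w_E^2<\mu^2+\alpha_E\qquad(E\ne E_0).\end{equation}
This suffices, since then $M(G)^2=w(G)^2/d\le\sum d_Ew_E^2<d\mu^2+s_*$.

In type (S), Dudley's inequality gives
$$\tilde w(K_E)\le C\sqrt{d_E}\int_0^2\sqrt{\log N(K_E,\vp)}\,d\vp\le C\sqrt A\,d_E.$$
The set $GP_E$ is a union of at most $d$ translates of $K_E$. By Lemma \ref{comp} and \eqref{union},
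$$w_E\le C\sqrt A+\sqrt{(1/d_E+1/d)\,\ell}.$$
Since $d_E\ge2$, this is less than $\mu$.

In types (A) and (C), cover $GP_E$ by $2d^{j_E}$ translates of $U_EL_E$, and replace $U_E$ by a $d^{-2}$-net. The replacement costs at most $d^{-3/2}\le\sqrt{\eta_E}$ in $w_E$. By \eqref{eta} and \eqref{union},
\begin{equation}\label{red}w_E\le w(L_E)/d_E+C\sqrt{\eta_E}.\end{equation}

Consider type (C). We have $\E(\Re\tr ua)^2=\tr(a^*a)/2d$ for every $a$. So the projection of $\sqrt d\,u^*$ on the real span of $L_E$ has mean square Hilbert--Schmidt norm $\beta_Ed_E$. By Cauchy--Schwarz, $w(L_E)\le d_E\sqrt{\beta_E}$. Now \eqref{red} and \eqref{beta} give
$$w_E^2\le\beta_E+C\sqrt\ell+C\delta\ell\le\alpha_E+\ell/2,$$
whether or not $E$ is heavy. This implies \eqref{claimM}.

Consider type (A). The maximum of $N\ge3$ centered real Gaussians of variance $1/2$, independent or not, has mean at most $x+Ne^{-x^2}/x^2$ for every $x>0$. Choosing $x^2=\log N-\frac12\log\log N$ bounds this mean by $(\log N-\frac12\log\log N+C)^{1/2}$. The element $\sigma\in S_{n+1}$ acts on $\C^n$ as $\frac n{n+1}\sum_iv_{\sigma(i)}v_i^*$, where the unit vectors $v_i$ are the vertices of a regular simplex. We maximize each term separately, and apply Lemma \ref{comp} with $m=r$ to the sets $\{v_jv_i^*\otimes1\mid j\le n+1\}$. This gives
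$$(w(L_E)/d_E)^2\le(1/r+1/d)(\log n-\tfrac12\log\log n+C).$$
If $r\ge2$ or $n\le\sqrt d$, then \eqref{red} yields $w_E\le(\sqrt{0.6}+C\sqrt\delta)\sqrt\ell<\mu$. If $r=1$ and $n>\sqrt d$, then $\eta_E\le\ell/\sqrt d$, so $w_E^2\le\ell-\frac12\log\ell+C<\mu^2$.
\end{proof}

\begin{pro}\label{pPsi}
If some block is not a line, then $\Psi(G)^2<\Psi(\Gamma_d)^2+s_*$.
\end{pro}
\begin{proof}
Put $\alpha=s_*/d\le d$ and $y=(\nu/(\nu+\alpha))^{1/2}$. Fix $t\in J$ and let $T=t/y$. Then $1/d\le y^2\le1$ and $T\le d$. By Lemma \ref{nu}, it suffices to prove
\begin{equation}\label{goal}\log Z_G(T)\ge d\phi(t)+2.\end{equation}

Let $a=d_{E_0}$. The elements of $\bigcap_{E\ne E_0}G_E$ that preserve each line of $E_0$ which is a block form a subgroup of $\T^a\times\prod K_E$. Its index in $G$ is at most $a!\prod_{E\ne E_0}2d^{j_E}$, and $a!\le(d!)^{a/d}$. By Lemma \ref{lap}(a),
$$\log Z_G(T)\ge\sum_Ed_Ef_E,\quad\text{where}\quad f_{E_0}=\phi(T),\quad f_E=\frac1{d_E}\log\frac{Z_{K_E}(T)}{2d^{j_E}}\quad(E\ne E_0).$$
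Put $\tau=t/\nu\in[0.98,1.01]$, $\rho=1-y/10$ and $z=\tau\rho y$, so that $z^2\alpha=\tau^2\rho^2\nu(1-y^2)$. We claim that
\begin{equation}\label{claimP}f_E\ge\phi(t)+z^2(\alpha-\alpha_E)+\kappa_E,\end{equation}
where $\kappa_{E_0}=0$, $\kappa_E=\nu y^2/5$ for heavy $E$, and $\kappa_E=1$ for all other pieces.

Granting this, \eqref{goal} follows from $\sum d_E(\alpha-\alpha_E)=0$ and $\sum d_E\kappa_E\ge2$. The last bound is clear if some $E\ne E_0$ is not heavy. Otherwise the heavy pieces have total dimension $d_*\ge2$. Then $\alpha\le d_*^2/d\le d_*$, so $d_*y^2\ge1$ and $\sum d_E\kappa_E\ge\nu/5$.

To prove \eqref{claimP}, note that in types (A) and (C), Lemma \ref{lap}(b) and \eqref{eta} give
\begin{equation}\label{redP}f_E\ge d_E^{-1}\log Z_{L_E}(T)-C_1\eta_E\end{equation}
with $C_1$ absolute. We may assume $C_1\delta\le10^{-3}$.

\smallskip\noindent\emph{Pieces that are not heavy.} We have $f_{E_0}\ge\phi(t)+1.9(T-t)$, because $\phi'\ge1.9$ on $[t,\infty)$. For the other pieces we have the following bounds.
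\begin{itemize}
\item In type (S), Lemma \ref{lap}(b) with $L=\{1\}$ and $\vp=1/20$ gives $f_E\ge1.9T-A\log60-(\ell+1)/2$.
\item In type (C), \eqref{redP} and Lemma \ref{lap}(c) with $x=0.95$ give $f_E\ge1.9T-3\beta_E-C_1\eta_E\ge1.9T-\ell/2$.
\item In type (A), the identity has mass at least $(n+1)^{-n}$ in $L_E$. So $f_E\ge2T-r^{-1}\log(n+1)-C_1\eta_E$. The two cases at the end of the preceding proof show that this is at least $2T-\ell-1$.
\end{itemize}
In all three types $f_E\ge1.9(T-t)+2t-\ell-1$, which by \eqref{phi} is at least $\phi(t)+1.9(T-t)+1$. It remains to see that $1.9(T-t)=1.9\tau\nu(1-y)/y$ is at least $z^2\alpha$. This holds because $\tau\rho^2y(1+y)\le1.01\times0.81\times2<1.9$.

\smallskip\noindent\emph{Heavy pieces.} For $v\ge0$, apply Lemma \ref{lap}(c) with $x=(1-e^{-v^2})^{1/2}\ge v(1-v^2/4)$. By \eqref{redP},
\begin{equation}\label{heavy}f_E\ge2Tv(1-v^2/4)-v^2\beta_E-C_1\eta_E.\end{equation}
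Suppose first that $C_1\eta_E\le\nu y^2/10$, and take $v=z$. Direct computation gives
$$2Tz(1-z^2/4)-t^2/\nu-z^2\alpha=\tau^2\nu y^2\Big[\rho^2\Big(1-\frac{\tau^2\rho}2\Big)-\frac1{100}\Big]\ge\frac{\nu y^2}3.$$
Using \eqref{par} and $\beta_E\le\alpha_E+1$, we obtain
$$f_E-\phi(t)-z^2(\alpha-\alpha_E)\ge\nu y^2/3-1/d-z^2-\nu y^2/10\ge\nu y^2/5.$$
Suppose now that $C_1\eta_E>\nu y^2/10$. Since $\nu\ge\ell$, \eqref{eta} and \eqref{beta} give $y^2\le1/100$ and $y^2\beta_E\le10C_1$. Taking $v=2y$ in \eqref{heavy}, we find
$$f_E\ge4t(1-y^2)-40C_1-C_1\delta\ell\ge3\nu.$$
The right side of \eqref{claimP} is at most $2\tau^2\nu+1/d+\nu/5\le3\nu$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The asymptotic formulas are in Lemmas \ref{nu} and \ref{mu}. We may assume $\T\subset G$. If some block is not a line, both inequalities are strict by the two propositions and \eqref{sstar}. Otherwise $G\subset\Gamma_d$ up to conjugacy, and $s(G)=0$. It remains to prove strict inequality when $G\ne\Gamma_d$.

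The continuous functions $h_G\le h_{\Gamma_d}$ differ at $g^{-1}$ for $g\in\Gamma_d\setminus G$. So $M(G)<M(\Gamma_d)$. Next, $\int|\chi_G|^{2k}dm_G$ is the rank of the projection $\int g^{\otimes k}\otimes\bar g^{\otimes k}dm_G$, which dominates the corresponding projection for $\Gamma_d$. Both groups contain $\T$. If these projections agreed for all $k$, the two Haar measures would therefore agree on all polynomials in $g$ and $\bar g$, and hence coincide. So all even moments of $|\chi_G|$ are at least those of $|\chi_{\Gamma_d}|$, and one is larger. Thus $\Psi(G)<\Psi(\Gamma_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct} and Corollary \ref{cor}]
Let $G$ be irreducible. We may assume $\T\subset G$, since this does not change $[G^0,G^0]$. The blocks form a single orbit, so either all are lines or all have the same type.

Suppose they have type (C). Then $G$ permutes transitively the pieces $E_1,\dots,E_k$ and the corresponding simple factors $L_1,\dots,L_k$. On a block outside $E_j$ the factor $L_j$ maps into $1\otimes U(r)$, hence trivially, for reasons of dimension. So $L_1\times\dots\times L_k$ acts as described in Theorem \ref{struct}. The other simple factors lie in $\prod U_{E_j}$, whence
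$$k\dim L_1\le s(G)\le k\dim L_1+d.$$
A classical group of degree $n$ contains $O(\lfloor n/2\rfloor)$, acting by two copies of its natural representation. A real Gaussian matrix of that size has expected trace norm at least $cn^{3/2}$. Passing from $\C^n$ to $E_j$ multiplies the covariance of the Gaussian process by $d_{E_j}/n$. Therefore $\tilde w(L_{E_j})\ge cn\sqrt{d/k}$. Adding over $j$ and using Lemma \ref{comp}, we get
\begin{equation}\label{low}M(G)^2\ge ckn^2.\end{equation}

Under the hypothesis of Theorem \ref{struct}, some piece is heavy, by Propositions \ref{pM} and \ref{pPsi}. Then all are. So $n\ge\ell/10$ and $s_*=k\dim L_1\ge d\ell/10$, and it follows that $s(G)\asymp kn^2$. Now \eqref{emain} and \eqref{low} give $M(G)^2\asymp kn^2$. Finally, $\Psi(G)\asymp M(G)$ for all irreducible groups \cite[Lemma 5.1]{BP}.

If the blocks are not of type (C), the group induced on a block of dimension $m$ has dimension at most $Am$. Then $\dim G\le Ad$. Since always $\dim G\le s(G)+d$, every irreducible $G$ with $d\ge d_0$ satisfies
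$$c\dim G-Cd\le M(G)^2\le\dim G+2d\log d.$$
For bounded $d_i$ both (iii) and the condition of the corollary hold, as $M\ge1$ by Schur orthogonality. The corollary follows.
\end{proof}

\begin{rem}[The coefficient of $s(G)$]\label{ropt}
For the first inequality of \eqref{emain}, optimality is shown by $M(U(d))^2=d^2=s(U(d))+1$. For the second, let $G$ be generated by $U(n)^k$ and the cyclic shift of the $k$ summands. Its character vanishes off $U(n)^k$. By Schur--Weyl duality $\int|\chi_{U(n)}|^{2j}\le j!$, so $Z_{U(n)}(t)\le e^{t^2}$. As in \eqref{lin}, with $k\lambda=1-1/k$,
$$\int e^{\lambda|\chi_G|^2}dm_G\le1+\frac1{k(1-k\lambda)}=2.$$
Thus $\Psi(G)^2\ge(1-1/k)kn^2\ge(1-1/k)s(G)$. Let $n\to\infty$ and then $k\to\infty$.
\end{rem}

\begin{rem}[Small dimensions]\label{rsmall}
In $U(2)$ the variable $|u_{11}|^2$ is uniform on $[0,1]$, so $M(\Gamma_2)=\frac83(1-2^{-3/2})<1.73$. The binary icosahedral group $G\subset SU(2)$ is the vertex set of the $600$-cell, whose inradius exceeds $0.92$. So $\sup_G|\tr(ug)|>1.84$ for every $u$. Hence Theorems \ref{main} and \ref{sidon} both fail for $d=2$.
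\end{rem}

\section{Sidon constants}\label{s5}

To handle reducible groups in Theorem \ref{sidon}, we construct partial isometries of every rank. Ranks can be adjusted as follows. Let $a$ be a partial isometry of $X$, let $Y\subset X$ have codimension $p$, and let $0\le q\le\dim Y$. Then there is a partial isometry $a'$ of $Y$, of rank $q$, with
\begin{equation}\label{adj}\tr|a-a'|\le4p+|q-\operatorname{rank}a|.\end{equation}
Indeed, restrict $a$ to the vectors $x$ of its initial space with $x\in Y$ and $ax\in Y$. This loses at most $2p$ dimensions. Then restrict or extend it within $Y$ to rank $q$.

\begin{lem}\label{primS}
There is $m_0$ with the following property. Let $m\ge m_0$ and $0\le q\le m$, and let $\T\subset H\subset U(m)$ be primitive with $H/\T$ finite. Then $h_H(a)\le\sqrt m$ for some partial isometry $a$ of rank $q$.
\end{lem}
\begin{proof}
If $|H/\T|\le e^{m/\log m}$, take $a=uP$, with $P$ a projection of rank $q$ and $u$ uniform in $U(m)$. Apply \eqref{union} in dimension $m$ to the real and imaginary parts of $\pm\tr(uPh)$, with $h$ running over representatives of $H/\T$. This gives $\E h_H(a)\le C\sqrt{m/\log m}<\sqrt m$.

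Otherwise $H\subset S_{n+1}\otimes U(r)$ with $r\le C\log^4m$, by Lemma \ref{fin}. Put $N=n+1$ and work first on $X=\C^N\otimes\C^r$. Let $O$ be the real orthogonal matrix with entries $N^{-1/2}(\cos+\sin)(2\pi ij/N)$. These have modulus at most $\sqrt{2/N}$. Take an orthogonal basis of the $r\times r$ matrices consisting of unitaries, such as the products of cyclic shifts with diagonal characters. Let $B$ be the list of the $3r^2$ products of its elements with cube roots of unity.

For $v\in U(r)$, the average of $|\tr(bv)|^2$ over $b\in B$ is $1$. Also $\sum_{\lambda^3=1}|\Re\lambda z|\le2|z|$, since the three real parts add up to zero. So the average of $|\Re\tr(bv)|$ over $B$ is at most $2/3$. Let $b_1,\dots,b_N$ consist of $\lfloor q/3r^3\rfloor$ copies of $B$ followed by zeros, and put
$$a=(O\otimes1)\operatorname{diag}(b_1,\dots,b_N).$$
This is a partial isometry whose rank is within $3r^3$ of $q$. For any permutation matrix $\sigma$ and any $v\in U(r)$,
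$$\Re\tr(a(\sigma\otimes v))\le\sqrt{2/N}\sum\nolimits_i|\Re\tr(b_iv)|\le\tfrac{2\sqrt2}3\sqrt N.$$
Apply \eqref{adj} with $Y=(1,\dots,1)^\perp\otimes\C^r$. For large $m$ we get $h_H(a')\le0.95\sqrt{n+1}+7r^3\le\sqrt m$.
\end{proof}

\begin{lem}\label{irrS}
Let $d$ be large and $0\le q\le d$, and let $\T\subset G\subset U(d)$ be irreducible and amenable. Then $h_G(a)\le\sqrt d$ for some partial isometry $a$ of rank $q$.
\end{lem}
\begin{proof}
There are $k$ blocks, of a common dimension $m$. Identify them with each other by elements of $G$. Then $G\subset H^k\rtimes S_k$ with $H$ primitive. The group $H^0$ is Abelian and normal, hence scalar, so $H/\T$ is finite. For a block matrix $a=(a_{ij})$ we have
$$h_G(a)\le\sum\nolimits_i\max\nolimits_jh_H(a_{ij}).$$
Let $F_k$ be the unitary Fourier matrix of size $k$. If $m=1$ or $m\ge m_0$, choose partial isometries $a_1,\dots,a_k$ of $\C^m$, of total rank $q$, with $h_H(a_j)\le\sqrt m$. Then $a=(F_k\otimes1)\operatorname{diag}(a_j)$ satisfies $h_G(a)\le\sqrt{km}=\sqrt d$.

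Now let $2\le m<m_0$ and $\vp=1/(4m^2f(m))$. An entry of a uniform $v\in U(m)$ has modulus above $1-\vp$ with probability at most $2\vp$. Since $|H/\T|\le f(m)$, we can choose $v$ so that all entries of all $vh$, $h\in H$, have modulus at most $1-\vp$. Let $p=\lfloor q/m^2\rfloor$. Identify the sum of $pm$ of the blocks with $(\C^p\otimes\C^m)\otimes\C^m$, and define on it the unitary
$$a=F_p\otimes\sum\nolimits_{i,j\le m}e_{ij}\otimes e_{ji}v,$$
where the $e_{ij}$ are matrix units. Extend it by zero, with $a=0$ if $p=0$. Since $\tr(e_{ji}vh)=(vh)_{ij}$, we have $h_G(a)\le(1-\vp)m\sqrt p\le(1-\vp)\sqrt d$. By \eqref{adj}, correcting the rank costs at most $m^2$. This is at most $\vp\sqrt d$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sidon}]
Assume $\T\subset G$. Decompose $\C^d$ into irreducible subspaces, and let $V$ be one of largest dimension $d_1$.

If $d_1\le d/2$, list orthonormal bases of these subspaces consecutively, and let $u$ be the cyclic shift by $d_1$ places. It moves each basis vector into another summand, so $\tr(ug)=0$ on $G$.

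If $d_1>d/2$, Lemma \ref{irrS} gives a partial isometry $a$ of $V$, of rank $2d_1-d$, with $|\tr(ag|_V)|\le\sqrt{d_1}$ on $G$. Its kernel and cokernel in $V$ have the dimension of $V^\perp$. Extend it to a unitary $u$ that maps $\ker a$ onto $V^\perp$ and $V^\perp$ onto $\ker a^*$. Then $\tr(ug)=\tr(ag|_V)$, as required. Since $\tr|u|=d$, the bound for the Sidon constant follows.

Finally, let $a$ be any matrix, and let $v$ be a unitary with $\tr|a|=\tr(av)$. The matrix $(|v_{ji}|/\sqrt d)$ has row and column sums at most $1$, so it is dominated by a doubly stochastic matrix. By Birkhoff's theorem,
$$\tr|a|\le\sum\nolimits_{i,j}|a_{ij}||v_{ji}|\le\sqrt d\ h_{\Gamma_d}(a).$$
Equality holds for $a=F_d$, so the Sidon constant of $\Gamma_d$ is $\sqrt d$.
\end{proof}

\end{document}
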